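\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sg}{\sigma}
\newcommand{\tq}{\theta}
\newcommand{\pt}{\partial}
\newcommand{\G}{\mathsf G}
\newcommand{\calF}{\mathcal F}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\title{Painlev\'e $\tau$ functions and conformal blocks\\ with central charge $25$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kyiv formula expresses isomonodromic $\tau$ functions through Virasoro conformal blocks with $c=1$. We prove its counterpart for $c=25$, the self-dual point of Liouville theory. For any number of points on the sphere, the $c=25$ block is a sum of values of $1/\tau$, weighted by a Jacobian, over the opers with prescribed monodromy traces. It follows that this block is given exactly by a lattice sum built from the classical conformal block. For the Painlev\'e VI and Painlev\'e III($D_8$) equations we prove that the sums converge for all values of time. In the second case the sum runs over the zeros of the B\"acklund transformed $\tau$ function.
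\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the paper \cite{BS} on the Painlev\'e III($D_8$) equation. By the formula of Gamayun, Iorgov and Lisovyy \cite{GIL1,GIL2}, now called the Kyiv formula, and by \cite{BS}, the $\tau$ function of this equation and its B\"acklund transform are
\begin{equation}\label{eq:tauIII}
\begin{aligned}
\tau(\sg,s|z)&=\sum_{n\in\Z}C(\sg+n)s^n\calF_1((\sg+n)^2|z),\\
\tau_1(\sg,s|z)&=\sum_{n\in\Z+1/2}C(\sg+n)s^n\calF_1((\sg+n)^2|z).
\end{aligned}
\end{equation}
Here $\calF_c(\Delta|z)=z^\Delta(1+\frac{z}{2\Delta}+\dots)$ is the Whittaker conformal block with central charge $c$, $C(\sg)=1/(\G(1+2\sg)\G(1-2\sg))$, and $\G$ is the Barnes function. Formulas of the same kind hold for Painlev\'e VI and for the rank two Schlesinger system with any number of poles \cite{ILT,BS0,GL}.

A basic question about this correspondence is what it says for $c\neq1$. Fourier series of blocks have been related to linear problems for certain rational $c<1$ \cite{BS2,BGS}. For general $c$ they are related to \emph{quantized} Painlev\'e equations, see \cite{BST}. Classical blocks ($c\to\infty$) are related to the Painlev\'e action \cite{LLNZ,T}. In the range $c\geq25$ of Liouville theory the series \eqref{eq:tauIII} has no literal analogue: for $c=25$ the exponents would be $1-(\sg+n)^2$, which are unbounded below. Ribault and Tsiares \cite{RT} found that the $c=25$ fusion kernel is nevertheless expressed through the Painlev\'e VI connection constant. They also observed that the duality $c\mapsto26-c$ behind their formula does not act in any simple way on the blocks themselves.

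We show that the ordinary $\tau$ function does compute the $c=25$ blocks. For Painlev\'e III($D_8$) the result is
\begin{equation}\label{eq:introIII}
\frac{2\sg}{C(\sg)}\,z^{-1}\calF_{25}(1-\sg^2|z)=-\sum_k\frac{1}{\tau(\sg,s_k|z)}\,\frac{d\log s_k}{d\log z},
\end{equation}
where $s_k=s_k(z)$ runs over all zeros of $\tau_1(\sg,s|z)$. For the sphere with $d+3$ regular points it takes the form
\begin{equation}\label{eq:intromain}
\text{$c=25$ block with momenta }\sg_1,\dots,\sg_d\ \ \propto\ \sum_{\text{opers}}\frac1\tau\,\det\Bigl(\frac{\pt h_j}{\pt\sg_l}\Bigr).
\end{equation}
An oper is a second order Fuchsian equation without apparent singularities, and $h_1,\dots,h_d$ are its accessory parameters. The sum is taken over the opers whose monodromy traces along the cuts of the channel are $2\cos2\pi\sg_j$. Each term can be written through the classical conformal block alone. So at $c=25$ the quantum block is an exact sum of semiclassical contributions.

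The text is arranged as follows. In Section \ref{sec:Schl} we introduce the Schlesinger system and its oper initial conditions. We show that the Taylor coefficients of $\tau$ at an oper are polynomials of low degree in the accessory parameters. In Section \ref{sec:Vir} we recall the Kyiv formula and use it to define coordinates on the phase space. We also show that the blocks with $c=1$ and $c=25$ are dual bases.

In Section \ref{sec:main} we prove \eqref{eq:intromain} (Theorem \ref{thm:main}). The degree bound of Section \ref{sec:Schl} implies that an integral of $\tau(q')/\tau(q)$ over the opers at time $q$ is formally a delta function. This identifies the right side of \eqref{eq:intromain} with the dual basis. We then rewrite the answer through the classical block (Theorem \ref{thm:class}). These two theorems are identities of power series, with finitely many terms at each order. In Section \ref{sec:conv} we turn them into convergent global formulas for Painlev\'e VI and Painlev\'e III($D_8$) (Theorems \ref{thm:VI} and \ref{thm:III}). We do not prove convergence of the sum for five or more points.

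All blocks are taken in the linear channel. We use multi-index notation: $\sg^2=(\sg_1^2,\dots,\sg_d^2)$, $q^{n^2}=\prod_jq_j^{n_j^2}$, and so on. ``Generic'' means outside a countable union of hypersurfaces.

\section{Schlesinger system}\label{sec:Schl}

\subsection{Hamiltonians and $\tau$ function}

Fix $d\geq1$ and put $m=d+1$. Consider the Fuchsian system
\begin{equation}\label{eq:Fuchs}
\pt_y\Phi=\sum_{i=0}^m\frac{A_i}{y-z_i}\,\Phi,\qquad A_i\in\mathfrak{sl}_2,\quad z_0=0,\quad z_m=1 .
\end{equation}
Put $\Lambda_j=A_0+\dots+A_j$. The eigenvalues of $A_i$ are denoted by $\pm\tq_i$, those of $\Lambda_m$ by $\pm\tq_\infty$, and $\tq=(\tq_0,\dots,\tq_m,\tq_\infty)$. As times we use $q_j=z_j/z_{j+1}$, $1\le j\le d$. Define
\begin{equation}\label{eq:h}
h_j=\frac12\tr\Lambda_j^2-\sum_{1\le i\le j<l\le m}\kappa_{il}\tr A_iA_l,\qquad \kappa_{il}=\frac{z_i}{z_l-z_i}.
\end{equation}
Each $\kappa_{il}$ is a power series in $q$ without constant term. The Lie--Poisson bracket is $\{A_i,f\}=[\nabla_if,A_i]$, where $\nabla_i$ is the gradient in $A_i$ for the trace form. The Schlesinger equations of isomonodromic deformation are
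\begin{equation}\label{eq:flow}
D_jf=\pt_jf+\{f,h_j\}.
\end{equation}
Here $D_j$ is the derivative in $\log q_j$ along a solution, and $\pt_j$ is the same derivative at fixed $A_0,\dots,A_m$. One has $\{h_j,h_l\}=0$. The $\tau$ function is defined by
\[
D_j\log\tau=h_j .
\]
It differs from the Jimbo--Miwa--Ueno function by a monomial in $q$. With the convention $D_0=D_m=0$, differentiation of \eqref{eq:h} gives
\begin{equation}\label{eq:second}
(D_i-D_{i-1})(D_l-D_{l-1})\log\tau=\frac{z_iz_l}{(z_l-z_i)^2}\tr A_iA_l,\qquad 1\le i<l\le m .
\end{equation}

\subsection{Opers}

Consider the initial conditions
\begin{equation}\label{eq:oper}
A_0=\begin{pmatrix}\tq_0&0\\1&-\tq_0\end{pmatrix},\qquad
A_i=\begin{pmatrix}\tq_i&b_i\\0&-\tq_i\end{pmatrix},\quad 1\le i\le m .
\end{equation}
For them
\[
h_j=\Bigl(\sum_{i=0}^j\tq_i\Bigr)^2+\sum_{i=1}^jb_i-2\!\!\sum_{1\le i\le j<l}\!\!\kappa_{il}\tq_i\tq_l,\qquad
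\tq_\infty^2=\Bigl(\sum_{i=0}^m\tq_i\Bigr)^2+\sum_{i=1}^mb_i .
\]
So for fixed $\tq$ and $q$ the $b_i$ are affine functions of $h=(h_1,\dots,h_d)$. The second component $\psi$ of a solution of \eqref{eq:Fuchs} satisfies
\begin{equation}\label{eq:scalar}
(y\pt_y)^2\psi=U\psi,\qquad U=a^2-y\pt_ya+\sum_{i=1}^m\frac{b_iy}{y-z_i},\qquad a=\sum_{i=0}^m\frac{\tq_iy}{y-z_i}.
\end{equation}
This is the general Fuchsian equation with singular points $0,z_1,\dots,z_m,\infty$ and exponent differences $2\tq_0,2\tq_1+1,\dots,2\tq_m+1,2\tq_\infty$. We call \eqref{eq:oper} the \emph{oper with accessory parameters $h$}.

\begin{prop}\label{prop:Taylor}
Suppose that a solution of the Schlesinger system at time $q$ is the oper with accessory parameters $h$. Then
\begin{equation}\label{eq:Taylor}
\frac{\tau(qe^x)}{\tau(q)}=e^{x\cdot h}\,\Pi(h,x),\qquad \Pi(h,x)=1+\sum_{|\alpha|\ge2}x^\alpha\,\Pi_\alpha(h),
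\end{equation}
where $\Pi_\alpha$ is a polynomial of degree at most $|\alpha|/2$ with coefficients in $\CC[\tq][[q]]$.
\end{prop}

\begin{proof}
The function $D_lD_j\log\tau=\pt_lh_j$ is quadratic in the $A_i$. By \eqref{eq:flow} each further derivative raises the degree by at most one. Hence for $|\alpha|\geq2$ the function $D^\alpha\log\tau$ is a conjugation invariant polynomial of degree at most $|\alpha|$, with coefficients in $\CC[[q]]$.

By invariance under diagonal matrices, each of its monomials contains equally many upper right and lower left entries. So on \eqref{eq:oper} it has degree at most $|\alpha|/2$ in the $b_i$, and therefore in $h$. This bound is preserved when we exponentiate the Taylor series of $\log\tau$.
\end{proof}

\section{$\tau$ function and Virasoro algebra}\label{sec:Vir}

\subsection{Conformal blocks with central charges $1$ and $25$}

Let $\pi_c^\Delta$ be the Virasoro Verma module with central charge $c$ and highest weight $\Delta$. A vertex operator of weight $\Delta$ between two Verma modules is defined, up to a constant, by
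\[
[L_n,V(z)]=z^n(z\pt_z+(n+1)\Delta)V(z).
\]
The conformal block $\langle\Delta_\infty|V_m(z_m)\cdots V_1(z_1)|\Delta_0\rangle$ is a monomial times a power series in $q$ with constant term $1$. We denote this power series by
\begin{itemize}
\item $B(\sg|q)=\sum_NB_N(\sg^2)q^N$ for $c=1$, external weights $\tq_i^2$ and intermediate weights $\sg_j^2$;
\item $B^\vee(\sg|q)=\sum_NB^\vee_N(\sg^2)q^N$ for $c=25$, external weights $1-\tq_i^2$ and intermediate weights $1-\sg_j^2$.
\end{itemize}
Here $N\in\Z_{\ge0}^d$, and the coefficients belong to the field $K=\CC(\tq,\sg)$. Put $\sg_0=\tq_0$, $\sg_m=\tq_\infty$ and
\[
P_j=\sg_j^2+\tq_j^2-\sg_{j-1}^2,\qquad Q_j=\sg_j^2+\tq_{j+1}^2-\sg_{j+1}^2 .
\]
The coefficient of $q_j$ in $B$ is $P_jQ_j/2\sg_j^2$.

The next statement is an algebraic form of the orthogonality of blocks in \cite{CEZ}. For four points it appears in \cite[Sec.~2.2]{CLE}, and a BRST argument for an identity of this type appears in \cite[App.~C.4]{Chae}. We give a proof for any $d$.

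\begin{prop}\label{prop:dual}
For every $N\in\Z^d_{\geq0}$ we have the identity of rational functions of $u=(u_1,\dots,u_d)$
\begin{equation}\label{eq:dual}
\sum_{0\le L\le N}B_L(u-L)\,B^\vee_{N-L}(u-L)=\delta_{N,0}.
\end{equation}
\end{prop}

\begin{proof}
Consider the matrices $(B_{u'-u}(u))_{u',u}$ and $(B^\vee_{u-u'}(u))_{u,u'}$, indexed by a generic coset of $\Z^d$. They are unipotent triangular, and \eqref{eq:dual} says that their product is $1$. So it is enough to check the product in the other order:
\begin{equation}\label{eq:dual2}
\sum_{0\le L\le N}B_L(u)B^\vee_{N-L}(u+N)=0\qquad\text{for }N\ne0 .
\end{equation}

Put $u_0=\tq_0^2$, $u_m=\tq_\infty^2$, $N_0=N_m=0$ and $\calH_j=\pi_1^{u_j}\otimes\pi_{25}^{1-u_j-N_j}$. The diagonal Virasoro algebra acts on $\calH_j$ with $c=26$. The tensor product of the two $i$-th vertex operators maps $\calH_{i-1}$ to $\calH_i$. It has weight $1$ and contains only integer powers of $z_i$. Hence its residue $U_i$ commutes with the diagonal action.

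Let $v_0\in\calH_0$ and $v_m\in\calH_m$ be the products of highest weight vectors. They are singular of weight $1$. The left side of \eqref{eq:dual2} is the residue of the product of the two blocks, so it equals $\langle v_m,U_m\cdots U_1v_0\rangle$. Choose $j$ with $N_j>0$. Then this number is the Shapovalov product of the vectors
\[
U_j\cdots U_1v_0\qquad\text{and}\qquad(U_m\cdots U_{j+1})^+v_m
\]
in $\calH_j$. Both are singular of weight $1$ and lie at level $N_j$. Such vectors define relative BRST cocycles, and their product depends only on their cohomology classes.

For generic $u_j$ both factors of $\calH_j$ are Fock modules. By \cite{LZ,BMP}, the relative BRST cohomology of a product of Fock modules with $c=1$ and $c=25$ vanishes at nonzero level, unless the $c=1$ weight is of the form $n^2/4$, $n\in\Z$. This proves \eqref{eq:dual2}.
\end{proof}

\subsection{Kyiv formula}

Until Subsection \ref{ssec:III} we use the notation
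\[
C(\sg)=\frac{\prod_{i=1}^m\prod_{\epsilon,\epsilon'=\pm}\G(1+\tq_i+\epsilon\sg_{i-1}+\epsilon'\sg_i)}{\prod_{j=1}^d\G(1+2\sg_j)\G(1-2\sg_j)} .
\]
Let $\mathsf M_j$ be the monodromy of \eqref{eq:Fuchs} along a circle which, for small $q$, separates $z_0,\dots,z_j$ from the other poles.

\begin{thm}[\cite{ILT,GL}]\label{thm:Kyiv}
For generic $\tq,\sg$ and $s\in(\CC^*)^d$ the series
\begin{equation}\label{eq:Kyiv}
\tau(\sg,s|q)=\sum_{n\in\Z^d}s^n\,C(\sg+n)\,q^{(\sg+n)^2}B(\sg+n|q)
\end{equation}
converges for small $q$. It is the $\tau$ function of a solution of the Schlesinger system with $\tr\mathsf M_j=2\cos2\pi\sg_j$. Every solution with these traces is obtained in this way, and $(\sg,s)$ are local coordinates on the space of monodromy data.
\end{thm}

The constants used in \cite{ILT} differ from ours by a rescaling of $s$ and of $\tau$. Note that
\begin{equation}\label{eq:period}
\tau(\sg+k,s|q)=s^{-k}\tau(\sg,s|q),\qquad k\in\Z^d .
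\end{equation}

We now remove the transcendental factors from \eqref{eq:Kyiv}. For a given $j$ let $\mu$ run over the four numbers $\tq_j\pm\sg_{j-1}$, $\tq_{j+1}\pm\sg_{j+1}$. Put
\[
\gamma_j(\sg)=\frac{\Gamma(1-2\sg_j)^2}{\Gamma(1+2\sg_j)^2}\prod_\mu\frac{\Gamma(1+\mu+\sg_j)}{\Gamma(1+\mu-\sg_j)},\qquad
c_n(\sg)=\frac{C(\sg+n)}{C(\sg)\gamma(\sg)^n},\qquad X_j=s_j\gamma_jq_j^{2\sg_j}.
\]
For $k\in\Z$ the function $\phi_k(x)=\G(1+x+k)/(\G(1+x)\Gamma(1+x)^k)$ is a monic polynomial of degree $k(k-1)/2$. We have
\begin{equation}\label{eq:cn}
c_n=\frac{\prod_{i,\epsilon,\epsilon'}\phi_{\epsilon n_{i-1}+\epsilon'n_i}(\tq_i+\epsilon\sg_{i-1}+\epsilon'\sg_i)}{\prod_j\phi_{2n_j}(2\sg_j)\,\phi_{-2n_j}(-2\sg_j)}\in K,\qquad n_0=n_m=0 .
\end{equation}
In particular, for the basis vectors $e_j$,
\[
c_{\pm e_j}=-\frac{\rho_j^\mp}{4\sg_j^2(1\pm2\sg_j)^2},\qquad \rho_j^\pm=(P_j\pm2\sg_j\tq_j)(Q_j\pm2\sg_j\tq_{j+1}).
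\]
Formula \eqref{eq:Kyiv} becomes
\begin{equation}\label{eq:T}
\tau=C(\sg)q^{\sg^2}T,\qquad T=\sum_{n\in\Z^d}X^nq^{n^2}c_n(\sg)B(\sg+n|q).
\end{equation}

\subsection{Coordinates on the phase space}

Let $S$ be the ring of power series in $q$ whose coefficients are rational functions of $X$ over $K$, regular at $X=(1,\dots,1)$. It is a regular local ring containing $T$. The derivations $D_j$ act on it by
\[
D_j=q_j\pt_{q_j}+2\sg_jX_j\pt_{X_j}.
\]
Since the $\sg_j$ are independent variables, the common kernel of the $D_j$ in $S$ is $K$. We write $\equiv$ for equality modulo $q_1,\dots,q_d$. Put
\[
g_j=\tr A_jA_{j+1}-2\tq_j\tq_{j+1},\qquad 1\le j\le d .
\]
Let $\calE$ be the Euler derivation which rescales all $A_i$ at fixed $q$.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item[(i)] On the solution \eqref{eq:Kyiv} every invariant polynomial of $A_0,\dots,A_m$ is an element of $S$. Moreover
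\begin{equation}\label{eq:lead}
\tfrac12\tr\Lambda_j^2\equiv h_j\equiv\sg_j^2,\qquad g_j\equiv\frac{(X_j-1)(\rho_j^--\rho_j^+/X_j)}{4\sg_j^2}.
\end{equation}
\item[(ii)] The derivations $\pt_j$, $\calE$ and the Poisson bracket are given by unique vector fields and a unique bivector in the variables $\tq,\sg,X,q$, with coefficients in $S$. One has $\pt_jf\equiv0$ for all $f\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} At $q_j=0$ only the terms with $n_j=0$ survive in \eqref{eq:T}. Then $T$ is a product of a series in the $X_i,q_i$ with $i<j$ and a series in those with $i>j$. So the left side of \eqref{eq:second} is divisible by $q_j$ for $i\le j<l$, that is, by $z_i/z_l$. This gives $\tr A_iA_l\in S$ for $i,l\ge1$. Formula \eqref{eq:h} then gives $\tr\Lambda_j^2\in S$, and hence $\tr A_0A_i\in S$.

The remaining generators of the ring of invariants are $\tr A_i[A_l,A_r]$. Each of them is a derivative of a quadratic invariant multiplied by a rational function of $q$, so it lies in the fraction field of $S$. Its square is a polynomial in the quadratic invariants. Since $S$ is integrally closed, it lies in $S$.

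The first formula in \eqref{eq:lead} is clear. By \eqref{eq:second} the constant term of $\tr A_jA_{j+1}$ is the coefficient of $q_j$ in $-D_j^2T$, which equals $(\rho_j^-X_j+\rho_j^+/X_j-2P_jQ_j)/4\sg_j^2$. The second formula follows from $\rho_j^++\rho_j^-=2P_jQ_j+8\sg_j^2\tq_j\tq_{j+1}$.

\textit{(ii)} Consider the $3m$ invariants $\tr A_i^2$ ($0\le i\le m$), $\tr\Lambda_j^2$ ($1\le j\le m$) and $\tr A_jA_{j+1}$ ($1\le j\le d$). By \eqref{eq:lead} their Jacobian with respect to $\tq,\sg,X$ is a unit of $S$. So there is a unique vector field with prescribed values on these functions and on $q$, and likewise for bivectors.

The ring of invariants is a domain of transcendence degree $3m$, hence it is algebraic over these functions. Therefore it embeds in $S$, and our vector fields and bivector act correctly on all of it. Finally, $\pt_j$ kills the $3m$ invariants and $\pt_jq_l\equiv0$, so $\pt_j\equiv0$.
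\end{proof}

By uniqueness, all identities between these operations hold on $S$. In particular \eqref{eq:flow} holds. The variables $\tq$ and $q$ are central for the bracket, and $\calE\tq=\tq$.

\begin{lemma}\label{lem:Darboux}
We have
\[
\{\sg_j,\sg_l\}=0,\qquad\{X_j,\sg_l\}=\delta_{jl}X_j,\qquad \calE\sg_l=\sg_l+X_l\pt_{X_l}\log T .
\]
\end{lemma}

\begin{proof}
Each $D_i$ is a derivation of the bracket, so it kills $\{\sg_j,\sg_l\}$. Thus $\{\sg_j,\sg_l\}\in K$, and it can be computed modulo $q$. By \eqref{eq:flow} and Lemma \ref{lem:coord} we have $\{f,\sg_l^2\}\equiv D_lf$. This gives the first formula. It follows that $D_i$ also kills $\{X_j,\sg_l\}/X_j$, and the same argument gives the second formula.

The bracket has degree $-1$ in the $A_i$ and $h_j$ has degree $2$. So $[\calE,D_j]=\{\cdot,h_j\}$, and
\[
D_j\calE\sg_l=\{h_j,\sg_l\}=X_l\pt_{X_l}h_j=D_j(X_l\pt_{X_l}\log T).
\]
Hence $\calE\sg_l-X_l\pt_{X_l}\log T\in K$. By \eqref{eq:lead} it is $\sg_l$ modulo $q$.
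\end{proof}

\section{Formula for central charge $25$}\label{sec:main}

\subsection{Opers in terms of $\tau$ function}

By \eqref{eq:lead} and the implicit function theorem, the equations $g_1=\dots=g_d=0$ have a unique solution $X_j=\bar X_j\in K[[q]]$ with $\bar X_j\equiv1$. For $F\in S$ we denote by $\bar F\in K[[q]]$ the result of this substitution. We also put
\[
\bar s_j(\sg)=\bar X_j\gamma_j^{-1}q_j^{-2\sg_j},\qquad J(\sg)=\det\Bigl(\frac{\pt\bar h_j}{\pt\sg_l}\Bigr).
\]

\begin{prop}\label{prop:locus}
At $X=\bar X$ all invariant polynomials take the same values as on the oper with accessory parameters $\bar h_j(\sg)\equiv\sg_j^2$.
\end{prop}

\begin{proof}
A quotient map by a reductive group is surjective. So there are matrices $A_i$ with the given invariants over an algebraic closure of the fraction field of $K[[q]]$.

We have $g_j=\tr(A_j-\tq_j)(A_{j+1}+\tq_{j+1})$, and both factors have rank one. So $g_j=0$ means that $A_j$ and $A_{j+1}$ have a common eigenvector with eigenvalues $\epsilon\tq_j,\epsilon\tq_{j+1}$ for some $\epsilon=\pm1$. In this case $[A_j,A_{j+1}]=2\epsilon(\tq_jA_{j+1}-\tq_{j+1}A_j)$. Since $\tr\Lambda_jA_j\equiv P_j$ and $\tr\Lambda_jA_{j+1}\equiv-Q_j$, equation \eqref{eq:flow} gives
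\[
\overline{D_jg_j}\equiv\tr\Lambda_j[A_j,A_{j+1}]\equiv-2\epsilon(\tq_jQ_j+\tq_{j+1}P_j).
\]
On the other hand, \eqref{eq:lead} gives
\[
\overline{D_jg_j}\equiv(\rho_j^--\rho_j^+)/2\sg_j=-2(\tq_jQ_j+\tq_{j+1}P_j).
\]
So $\epsilon=1$ for all $j$, and $A_1,\dots,A_m$ have a common eigenvector $v$ with eigenvalues $\tq_1,\dots,\tq_m$. It is not an eigenvector of $A_0$, because $\tq_\infty$ is independent of $\tq_0,\dots,\tq_m$. Take as a basis $v$ and a suitably scaled eigenvector of $A_0$ with eigenvalue $-\tq_0$. In this basis the matrices have the form \eqref{eq:oper}.
\end{proof}

By Theorem \ref{thm:Kyiv} and the analytic implicit function theorem, the series $\bar h(\sg)$ converges for small $q$. It gives the accessory parameters of an equation \eqref{eq:scalar} with $\tr\mathsf M_j=2\cos2\pi\sg_j$. At $q=0$ we have $\tr\mathsf M_j=2\cos2\pi\sqrt{h_j}$. Therefore the solutions of these trace conditions which are regular at $q=0$ are exactly $\bar h(\sg+k)$, $k\in\Z^d$. By \eqref{eq:period} they have monodromy coordinates $(\sg,\bar s(\sg+k))$.

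\subsection{Inversion of the Kyiv formula}

\begin{thm}\label{thm:main}
The conformal block with $c=25$ is given by
\begin{equation}\label{eq:main}
\frac{\prod_j2\sg_j}{C(\sg)}\;q^{-\sg^2}B^\vee(\sg|q)=\sum_{k\in\Z^d}\frac{J(\sg+k)}{\tau\bigl(\sg,\bar s(\sg+k)\,|\,q\bigr)} .
\end{equation}
After multiplication by $C(\sg)q^{\sg^2}$ the $k$-th term lies in $q^{k^2}K[[q]]$, and the equality holds in $K[[q]]$.
\end{thm}

\begin{proof}
Put $w_n(\sg)=\bar X^nq^{n^2}c_n/\bar T\in q^{n^2}K[[q]]$. By \eqref{eq:period} and \eqref{eq:T},
\begin{equation}\label{eq:wk}
\frac{C(\sg)q^{\sg^2}}{\tau(\sg,\bar s(\sg+k)|q)}=w_{-k}(\sg+k).
\end{equation}
So we have to prove that $Y=B^\vee$, where
\[
Y=\sum_NY_Nq^N=\frac1{\prod_j2\sg_j}\sum_{n\in\Z^d}J(\sg-n)\,w_n(\sg-n).
\]

We compute $\tau(qe^x)/\tau(q)$ at $X=\bar X$ in two ways: by the Kyiv formula, and by Propositions \ref{prop:Taylor} and \ref{prop:locus}. This gives the identity of power series in $q$ and $x$
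\begin{equation}\label{eq:key}
\sum_{n\in\Z^d}w_n(\sg)\,e^{x\cdot(\sg+n)^2}B(\sg+n|qe^x)=e^{x\cdot\bar h}\,\Pi(\bar h,x).
\end{equation}
We will multiply it by the $d$-form $d\bar h=J\,d\sg$ and integrate formally.

\emph{The formal integral.} Give $\sg_j$ degree $1$, $x_j$ degree $-2$ and $\tq$ degree $0$. Let $R$ be the ring of sums $\sum_{r\le r_0}f_r$, where $f_r\in K[x]$ is homogeneous of degree $r$. It contains $K$, by expansion at $\sg=\infty$. It also contains $e^{x_j}$ and $e^{x_j\sg_j}$.

Put $u=\sg^2$. By Proposition \ref{prop:Taylor} the term $x^\alpha\Pi_\alpha(u)$ has degree at most $-|\alpha|$. Hence both sides of \eqref{eq:key} lie in $e^{x\cdot u}R[[q]]$. On $d$-forms in $\sg$ with coefficients in this space define
\[
\calL\Bigl(\sum_\alpha x^\alpha f_\alpha\,e^{x\cdot u}du\Bigr)=\sum_\alpha(-\pt_u)^\alpha f_\alpha ,
\]
where the $f_\alpha$ do not depend on $x$. The sum converges because $\pt_{u_j}$ has the same degree as $x_j$. We need three properties of $\calL$.
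\begin{enumerate}
\item[(a)] It vanishes on exact forms. Indeed, $\pt_{u_j}(fe^{x\cdot u})=(\pt_{u_j}f+x_jf)e^{x\cdot u}$.
\item[(b)] It is invariant under shifts $\sg\mapsto\sg+n$. Indeed, the operator $\pt_{\sg_j}+2x_j\sg_j$ has degree $-1$. So the Taylor series of the shift converges, and all its terms except the first are exact.
\item[(c)] It is invariant under substitutions $u\mapsto u+v$, where $v_j\in K[[q]]$ and $v_j\equiv0$. Indeed, the pullback of a form under $u\mapsto u+\lambda v$ is polynomial in $\lambda$ at each order in $q$. Its derivative in $\lambda$ is exact by Cartan's formula.
\end{enumerate}

\emph{The right side of \eqref{eq:key}.} By (c),
\[
\calL\bigl(e^{x\cdot\bar h}\,\Pi(\bar h,x)\,d\bar h\bigr)=\calL\bigl(e^{x\cdot u}\,\Pi(u,x)\,du\bigr)=1+\sum_{|\alpha|\ge2}(-\pt_u)^\alpha\Pi_\alpha(u)=1,
\]
because $\deg\Pi_\alpha<|\alpha|$.

\emph{The left side of \eqref{eq:key}.} Multiply it by $J\,d\sg$ and apply (b) with the shift $\sg\mapsto\sg-n$ to the $n$-th term. We get
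\[
\calL\bigl(Y\,B(\sg|qe^x)\,e^{x\cdot u}du\bigr)=1 .
\]
For $f$ independent of $x$ we have $\calL(e^{L\cdot x}f\,e^{x\cdot u}du)=e^{-L\cdot\pt_u}f$. So the coefficient of $q^N$ gives
\[
\sum_{0\le L\le N}e^{-L\cdot\pt_u}\bigl(B_L\,Y_{N-L}\bigr)=\delta_{N,0}.
\]
The term with $L=0$ is $Y_N$, so these equations determine all $Y_N$ recursively. By Proposition \ref{prop:dual} they are satisfied by $B_N^\vee$. Hence $Y=B^\vee$.
\end{proof}

\subsection{Expression through the classical conformal block}

Put $\calE_0=\sg\cdot\pt_\sg+\tq\cdot\pt_\tq$, acting on $K[[q]]$.

\begin{prop}\label{prop:W}
There is a series $W(\sg|q)\in K[[q]]$ without constant term such that
\begin{equation}\label{eq:W}
\bar h_j=\sg_j^2+q_j\pt_{q_j}W,\qquad \bar X_j=e^{-\pt_{\sg_j}W},\qquad \bar T=e^{(\calE_0-1)W}.
\end{equation}
\end{prop}

The first two formulas say that $W$ is the generating function of opers \cite{NRS,LLNZ,T}. Up to an elementary term, this is the definition of the classical conformal block by the monodromy method. Relations like the third one are known for Painlev\'e equations from the blowup equations \cite{N,GMS}, and they reflect the relation between $\tau$ and the classical action \cite{IP}. We give a direct proof in our normalization.

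\begin{proof}
Let $I\subset S$ be the kernel of $F\mapsto\bar F$. It is generated by the $g_j$, and also by the functions $f_l=X_l/\bar X_l-1$. We have $\pt_jI\subset I$ and $\calE I\subset I$, because the $g_j$ are homogeneous and do not depend on $q$ explicitly. Also $\{I,I\}\subset I$. Indeed, $\{g_j,g_l\}$ is a combination of the invariants $\tr A_i[A_{i'},A_{i''}]$ with nonzero indices, and these vanish on \eqref{eq:oper}.

For $F\in S$ put $F_l=\overline{X_l\pt_{X_l}F}$. Then $F-\bar F-\sum_lF_lf_l\in I^2$, and Lemma \ref{lem:Darboux} gives
\begin{equation}\label{eq:brbar}
\overline{\{F,G\}}=\sum_l\bigl(F_l\,\pt_{\sg_l}\bar G-G_l\,\pt_{\sg_l}\bar F\bigr).
\end{equation}
Compute $\overline{D_jf_l}$ both directly and by \eqref{eq:flow}. We obtain
\begin{equation}\label{eq:Xbar}
\overline{D_jf_l}=2\sg_j\delta_{jl}-D_j\log\bar X_l=\pt_{\sg_l}\bar h_j .
\end{equation}
Consequently, for every $F\in S$,
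\begin{equation}\label{eq:chain}
\overline{D_jF}=D_j\bar F+\sum_lF_l\,\pt_{\sg_l}\bar h_j .
\end{equation}

Apply \eqref{eq:chain} to both sides of $D_jh_i=D_ih_j$. The two sums over $l$ are equal by \eqref{eq:brbar}, since $\{h_i,h_j\}=0$. So $D_j\bar h_i=D_i\bar h_j$, which gives the existence of $W$. The second formula in \eqref{eq:W} now follows from \eqref{eq:Xbar}.

Finally, $\calE h_j=2h_j$ and $\calE I\subset I$. So Lemma \ref{lem:Darboux} gives
\[
2\bar h_j=\overline{\calE\bar h_j}=\calE_0\bar h_j+\sum_l(\log T)_l\,\pt_{\sg_l}\bar h_j .
\]
Substitute this in \eqref{eq:chain} with $F=\log T$, and use $D_j\log T=h_j-\sg_j^2$. We get
\[
D_j\log\bar T=(\calE_0-1)\bar h_j-\sg_j^2=D_j(\calE_0-1)W .\qedhere
\]
\end{proof}

Substitution of \eqref{eq:W} in \eqref{eq:main} and \eqref{eq:wk} gives the following result.

\begin{thm}\label{thm:class}
The conformal block with $c=25$ is expressed through the classical block by
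\begin{equation}\label{eq:class}
B^\vee(\sg|q)=\sum_{k\in\Z^d}q^{k^2}c_{-k}(\sg+k)\,\frac{J(\sg+k)}{\prod_j2\sg_j}\,\exp\bigl(W-\sg\cdot\pt_\sg W-\tq\cdot\pt_\tq W\bigr).
\end{equation}
Here $W$ and its derivatives are evaluated at $\sg+k$, the function $c_n$ is given by \eqref{eq:cn}, and $J=\det(2\sg_j\delta_{jl}+q_j\pt_{q_j}\pt_{\sg_l}W)$.
\end{thm}

\begin{Remark}
In the language of gauge theory, \eqref{eq:class} expresses the Nekrasov function of a linear $SU(2)$ quiver at $\epsilon_1=\epsilon_2$ through its leading asymptotics at $\epsilon_2\to0$. The sum has the shape of a limit of the blowup equations \cite{NY}, but these equations are not used in the proof.
\end{Remark}

\section{Global formulas for Painlev\'e equations}\label{sec:conv}

From now on $d=1$. We need one standard fact about Hill's equation
\begin{equation}\label{eq:Hill}
\pt_v^2\psi=(\lambda+V(v))\psi,\qquad\psi(v+2\pi i)=e^{2\pi i\sg}\psi(v),\qquad v\in v_0+i\mathbb R .
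\end{equation}

\begin{lemma}\label{lem:Hill}
Let $\sg$ vary in a closed disc on which $2\sg\notin\Z$. Let $V$ be periodic and depend holomorphically on parameters, with $|V|\le M$. There is $k_0$, depending only on $M$ and the disc, with the following properties.

For $|k|>k_0$ there is exactly one eigenvalue $\lambda_k$ with $|\lambda_k-(\sg+k)^2|\le M$. It is simple and holomorphic in $\sg$ and in the parameters. The other $2k_0+1$ eigenvalues lie in the discs $|\lambda-(\sg+k)^2|\le M$, $|k|\le k_0$, which are disjoint from the previous ones.
\end{lemma}

\begin{proof}
The operator $(\pt_v+\sg)^2$ on periodic functions is normal. Its eigenvalues $(\sg+k)^2$ are simple, and the distance from the $k$-th one to the others grows linearly in $|k|$. It remains to apply analytic perturbation theory to the bounded perturbation $-V$.
\end{proof}

\subsection{Painlev\'e VI equation}

Write $t=q_1=z_1$, and let $t$ vary on the universal cover of $\CC\setminus\{0,1\}$. Equation \eqref{eq:scalar} is now the Heun equation with accessory parameter $h$. Consider the roots $h_*$ of
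\begin{equation}\label{eq:trace}
\tr\mathsf M_1(h,t)=2\cos2\pi\sg .
\end{equation}
For $h$ near a root, denote by $(\tilde\sg,\tilde s)$ the monodromy coordinates of the oper. We choose the branch with $\tilde\sg=\sg$ at $h=h_*$.

\begin{thm}\label{thm:VI}
For generic $\tq,\sg$ the series $B^\vee(\sg|t)$ converges near $t=0$ and continues to the whole universal cover. Everywhere on it
\begin{equation}\label{eq:VI}
\frac{2\sg}{C(\sg)}\,t^{-\sg^2}B^\vee(\sg|t)=\sum_{h_*}\Res_{h=h_*}\frac{dh}{(\tilde\sg-\sg)\,\tau(\tilde\sg,\tilde s|t)} .
\end{equation}
The sum is over all roots of \eqref{eq:trace}, and it converges absolutely and locally uniformly.
\end{thm}

\begin{proof}
By \cite{Miwa,Mal}, the $\tau$ function is holomorphic in the monodromy data and in $t$ on the universal cover. It vanishes only at poles of the solution of the Schlesinger system. At time $t$ our solution equals \eqref{eq:oper}, so $\tau(\tilde\sg,\tilde s|t)\neq0$. Therefore the sum of the residues over the roots inside a contour is holomorphic in $t$, as long as no root crosses the contour. For small $t$ the residue at $\bar h(\sg+k)$ is the $k$-th term of \eqref{eq:main}.

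Let $p=t/16+\dots$ be the elliptic nome. The universal cover is the half-plane $\operatorname{Re}\log p<0$. Put $\varpi={}_2F_1(\frac12,\frac12;1;t)$, so that $d\log t/d\log p=(1-t)\varpi^2$. The parameter $h$ enters \eqref{eq:scalar} through the term $h(1-t)y/((y-t)(1-y))$. Make the substitution
\[
dv=\frac{dy}{\varpi\sqrt{y(y-t)(1-y)}},\qquad\psi\mapsto\Bigl(\frac{dv}{d\log y}\Bigr)^{1/2}\psi .
\]
It turns \eqref{eq:scalar} and \eqref{eq:trace} into the problem \eqref{eq:Hill} with $\lambda=h\,d\log t/d\log p$. The potential $V$ is an elliptic function with poles at the half-periods. It is polynomial in $\tq$ and does not depend on $h$.

Take the line $v_0+i\mathbb R$ halfway between two rows of poles. For small $t$ it corresponds to $|y|\sim|t|^{1/2}$. On this line $V$ is holomorphic in $p^{1/2}$ for $|p|<1$, and it vanishes at $p=0$.

Fix $r<1$. Apply Lemma \ref{lem:Hill} for $|p|\le r$ and for $(\sg,\tq)$ in a small polydisc. For $|k|>k_0$ and small $t$ we have $\lambda_k=\bar h(\sg+k)\,d\log t/d\log p$. So \eqref{eq:W} gives
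\[
p\,\pt_p\Bigl(W(\sg+k|t)-(\sg+k)^2\log\frac{16p}t\Bigr)=\lambda_k-(\sg+k)^2 .
\]
The right side is bounded uniformly in $k$ and vanishes at $p=0$. Hence $W(\sg+k|t)$ continues to $|p|\le r$, and
\[
W(\sg+k|t)=(\sg+k)^2\log\frac{16p}t+O(1).
\]
By Cauchy's estimates this can be differentiated in $\sg$ and $\tq$. The exponent in \eqref{eq:class} is therefore $(k^2-\sg^2)\log(16p/t)+O(1)$, and $J(\sg+k)=O(k)$. So the $k$-th term of \eqref{eq:class} is
\[
O(k)\,c_{-k}(\sg+k)\,(16p)^{k^2}.
\]
As $|k|\to\infty$, both ratios $C(\sg+k+1)C(\sg+k-1)/C(\sg+k)^2$ and $\gamma(\sg+k+1)/\gamma(\sg+k)$ tend to $1/256$. Hence
\[
|c_{-k}(\sg+k)|=\bigl|C(\sg)\gamma(\sg+k)^k/C(\sg+k)\bigr|=16^{-k^2+o(k^2)},
\]
and the $k$-th term is bounded by $r^{k^2+o(k^2)}$.

Now multiply the right side of \eqref{eq:VI} by $C(\sg)t^{\sg^2}/2\sg$. For $|k|>k_0$ the contribution of the root $\lambda_k$ equals the $k$-th term of \eqref{eq:class} on the whole region $|p|<r$, by analytic continuation. The total contribution of the other $2k_0+1$ roots is holomorphic on this region. For small $t$ it equals the sum of the terms with $|k|\le k_0$, so it is single valued in $p$ and regular at $p=0$.

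Thus the sum converges to a holomorphic function on $|p|<r$. By Theorem \ref{thm:class} its Taylor series is $B^\vee$. Since $r<1$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Painlev\'e III($D_8$) equation}\label{ssec:III}

We return to the notation \eqref{eq:tauIII}. The functions $\tau$ and $\tau_1$ satisfy the Toda-like equations of \cite{BS},
\begin{equation}\label{eq:Toda}
(z\pt_z)^2\log\tau=-z^{1/2}\,\tau_1^2/\tau^2,\qquad(z\pt_z)^2\log\tau_1=-z^{1/2}\,\tau^2/\tau_1^2 .
\end{equation}

\begin{thm}\label{thm:III}
Let $2\sg\notin\Z$. For every $z$ on the universal cover of $\CC^*$,
\begin{equation}\label{eq:III}
\frac{2\sg}{C(\sg)}\,z^{-1}\calF_{25}(1-\sg^2|z)=\sum_{s_*:\ \tau_1(\sg,s_*|z)=0}\ \Res_{s=s_*}\ \frac{z\pt_z\tau_1}{\tau\,\tau_1}\,\frac{ds}s .
\end{equation}
The sum converges absolutely and locally uniformly. When all zeros are simple, this is formula \eqref{eq:introIII}.
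\end{thm}

\begin{proof}
\emph{Confluence.} Put $t=z/(\tq_1\tq_2)^2$ in the Painlev\'e VI formulas. Let $\tq_1,\tq_2\to\infty$ with comparable absolute values, keeping $\tq_0,\tq_\infty$ bounded. The series $B$ and $B^\vee$ tend coefficientwise to $z^{-\sg^2}\calF_1(\sg^2|z)$ and $z^{\sg^2-1}\calF_{25}(1-\sg^2|z)$, see \cite{MMM}. By \eqref{eq:cn}, $c_nt^{n^2}$ tends to $c_nz^{n^2}$, where now
\[
c_n=\frac1{\phi_{2n}(2\sg)\phi_{-2n}(-2\sg)},\qquad\gamma=\frac{\Gamma(1-2\sg)^2}{\Gamma(1+2\sg)^2}.
\]
So $T$ tends to the corresponding series for \eqref{eq:tauIII}.

After the rescaling $y\mapsto y/\tq_2^2$, equation \eqref{eq:scalar} tends on $|y|=1$ to the Mathieu equation
\[
(y\pt_y)^2\psi=(h+y+z/y)\psi .
\]
So for small $z$ the function $W$ tends, locally uniformly in the parameters, to the function $W(\sg|z)$ defined by $\bar h=\sg^2+z\pt_zW$. Here $\bar h$ is the Floquet eigenvalue of the Mathieu equation. The operator $\tq\cdot\pt_\tq$ becomes $4z\pt_z$. Hence \eqref{eq:main}, \eqref{eq:W} and \eqref{eq:class} hold for Painlev\'e III($D_8$). All their coefficients are regular for $2\sg\notin\Z$.

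By \eqref{eq:second}, the equation $g_1=0$ reads $D_1^2\log\tau=-2\tq_1\tq_2t/(1-t)^2$. In the limit it becomes $D_1^2\log\tau=0$, which by \eqref{eq:Toda} means $\tau_1=0$. Therefore the functions
\[
s_k(z)=\bar s(\sg+k)=\gamma(\sg+k)^{-1}z^{-2(\sg+k)}e^{-\pt_\sg W(\sg+k|z)}
\]
are zeros of $\tau_1(\sg,s|z)$. Moreover $J(\sg+k)=-z\pt_z\log s_k$. So the $k$-th term of \eqref{eq:main} is the residue in \eqref{eq:III} at $s_k$, provided this zero is simple.

\emph{Convergence.} Fix $r>0$ and apply Lemma \ref{lem:Hill} to the Mathieu equation with $|z|\le r$. For $|k|>k_0$ the function $W(\sg+k|z)$ and its derivatives are holomorphic there and bounded uniformly in $k$. So the $k$-th term of \eqref{eq:class} is $O(k)\,c_{-k}(\sg+k)z^{k^2}$.

The number $1/c_{-k}(\sg+k)$ is a product of $4k^2$ factors $\pm(2\sg+j)$, $j\in\Z$, and each $j$ occurs $O(k)$ times. Hence $|c_{-k}(\sg+k)|^{1/k^2}\to0$, and the sum over $|k|>k_0$ converges uniformly for $|z|\le r$.

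\emph{The remaining zeros.} Write $\tau_1=\sum_na_ns^n$. As $|n|\to\infty$ we have $z^{-(\sg+n)^2}\calF_1((\sg+n)^2|z)\to1$ uniformly for $|z|\le r$. Indeed, each nonconstant term of this series tends to $0$, and the series is majorized by $\exp(2|z|/\operatorname{dist}(2\sg,\Z)^2)$, see \cite{ItLT}. It follows that $a_{n+1}a_{n-1}/a_n^2\to0$.

So for large $|n|$ the term $a_ns^n$ dominates the sum of all the others on the circle $|s|^2=|a_{n-1}/a_{n+1}|$. By Rouch\'e's theorem there is exactly one zero between the circles with $n=k\pm\frac12$. It is $s_k$, because the quantity
\[
s_k\,a_{k+1/2}/a_{k-1/2}=-e^{-\pt_\sg W(\sg+k|z)}(1+o(1))
\]
is bounded away from $0$ and $\infty$. After increasing $k_0$, there remain $2k_0+1$ zeros in the middle annulus. For small $z$ they are the simple zeros $s_k$, $|k|\le k_0$.

The functions $\tau$ and $\tau_1$ have no common zeros. Indeed, suppose that they vanish at some point to orders $a,b\geq1$ in $z$. Then both left sides of \eqref{eq:Toda} have double poles, so $a-b=1$ and $b-a=1$, which is impossible. Hence the total contribution of the middle zeros to \eqref{eq:III} is holomorphic in $z$.

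We conclude as in Theorem \ref{thm:VI}. The right side of \eqref{eq:III}, multiplied by $C(\sg)z^{\sg^2}/2\sg$, is holomorphic for $|z|<r$. By \eqref{eq:class} its Taylor series is $z^{\sg^2-1}\calF_{25}(1-\sg^2|z)$.
\end{proof}

\begin{Remark}
The first order shows how the formula works. Here $W=2z/(4\sg^2-1)+O(z^2)$. The terms of \eqref{eq:class} with $k=0$ and $k=\pm1$ are
\[
1-\frac z{(2\sg-1)^2}-\frac z{(2\sg+1)^2}+O(z^2),\qquad-\frac z{2\sg(2\sg\pm1)^2(2\sg\pm2)}+O(z^2).
\]
In their sum the poles at $2\sg=0,\pm1$ cancel. What remains is $1+z/(2(1-\sg^2))$, the beginning of the block with $\Delta=1-\sg^2$.
\end{Remark}

\end{document}
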